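\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Morse theory of causal geodesics without local horizons]{Morse theory of causal geodesics in a spacetime without local horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 58E05, 58E10}
\keywords{Globally hyperbolic spacetimes, light rays, Morse relations, horizons, conjugate points, wave fronts.}

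\begin{document}

\begin{abstract}
We study the Morse relations between the light rays from an event to an observer and the homology of the loop space, in a globally hyperbolic spacetime where neighbouring observers can always exchange signals locally. No symmetry and no growth condition is assumed. The relations hold as soon as each index occurs finitely many times in one homotopy class; in particular, the number of light rays is always odd or infinite. The finiteness assumption is superfluous if the signals can be chosen continuously, as in the stationary case, and in spacetime dimension three. It cannot be dropped in any higher dimension. On the other hand, the mere absence of horizons implies no relation at all, apart from the existence of a ray of index zero. Timelike geodesics are also treated.
\end{abstract}
\maketitle

\section{Introduction}

Morse theory counts the light rays that join an event to a timelike curve, that is, after reversing time, the images produced by a gravitational lens. The subject begins with K.~Uhlenbeck \cite{Uh}. Its best known consequence is that the number of images is odd or infinite \cite{McK}, a statement which needs some global hypothesis \cite{Go}. We refer to \cite{CJ,Pe} for surveys.

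Let us fix the setting. We consider spacetimes $\M=\M_0\times\R$, with $\M_0$ connected of dimension $n\geq2$, and
\begin{equation}\label{metric}
g(x,t)[(y,\tau),(y,\tau)]=g_0(x,t)[y,y]+2g_0(x,t)[\delta(x,t),y]\tau-\beta(x,t)\tau^2 .
\end{equation}
Here $g_0$ is a Riemannian metric, $\delta$ a vector field and $\beta$ a positive function on $\M_0$, all smooth and depending on $t$. Every globally hyperbolic spacetime has this form \cite{BS}. The timelike lines $\gamma_x(t)=(x,t)$ are the \emph{observers}.

Let $p=(p_0,t_0)$ and $\gamma=\gamma_{q_0}$, with $q_0\neq p_0$. A \emph{light ray} is a future-pointing lightlike geodesic, up to reparametrization. Its \emph{index} is the number of its conjugate points, counted with multiplicity. We say that $p$ and $\gamma$ are \emph{non-conjugate} if no light ray from $p$ to $\gamma$ has conjugate endpoints, and we denote by $N_k$ the number of such rays of index $k$. Homology is taken over an arbitrary fixed field. Let $P(r,\Omega_{p_0,q_0}(\M_0))=\sum_kB_kr^k$ be the Poincar\'e series of the space of paths from $p_0$ to $q_0$. The \emph{Morse relations} state that
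\begin{equation}\label{MR}
\sum_{k\geq0}N_kr^k=P(r,\Omega_{p_0,q_0}(\M_0))+(1+r)Q(r)
\end{equation}
for some formal series $Q$ with coefficients in $\N\cup\{+\infty\}$.

Uhlenbeck's theory gives \eqref{MR} on a globally hyperbolic spacetime under a \emph{metric growth condition}: $\delta=0$ and, over each compact subset of $\M_0$, $g_0\leq\beta f(t)^2h$ for a fixed Riemannian metric $h$ and a positive $f$ with $\int^{+\infty}\de t/f=+\infty$. This is the hypothesis used in the applications to black holes and wormholes \cite{HaP,HP}. E.~Caponio, M.~A.~Javaloyes and A.~Masiello \cite{CJM} proved \eqref{MR} for globally hyperbolic conformally standard stationary spacetimes, by means of a Finsler metric and of a splitting lemma, later improved by G.~Lu \cite{Lu}. F.~Giannoni, A.~Masiello and P.~Piccione \cite{GMP1,GMP2} obtained relations which hold in every globally hyperbolic spacetime, but with the space of lightlike curves from $p$ to $\gamma$ in place of the path space. The homology of that space depends on the metric. In the two cases above it is known because \emph{every} path in $\M_0$ lifts to a lightlike curve.

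The growth condition is usually explained by saying that it prohibits horizons (see \cite[\S II]{HP}). This raises the question whether a purely causal condition is enough for \eqref{MR}. Call \emph{signal} a piecewise smooth future-pointing causal curve.

\begin{definition}\label{def}
An open set $U\subset\M_0$ is \emph{horizon-free} if, for all $x,y\in U$ and $t\in\R$, there is a signal in $U\times\R$ from $(x,t)$ to $\gamma_y$. The spacetime is \emph{horizon-free} if $\M_0$ is, and \emph{locally horizon-free} if every connected open subset of $\M_0$ is.
\end{definition}

It suffices to check the local condition on a basis of the topology. It is conformally invariant and involves no estimate.

Our first aim is to prove the Morse relations on globally hyperbolic, locally horizon-free spacetimes (Theorem~\ref{main}). We obtain \eqref{MR} if one homotopy class contains finitely many rays of each index, or if the signals can be chosen continuously, or if $n=2$. The second case contains the stationary one and the growth condition. With no further assumption, the Morse inequalities hold up to and including the first infinite $N_k$. The number of rays is then odd or infinite, and it is infinite unless $\M_0$ is contractible (Corollary~\ref{odd}). Timelike geodesics are considered in Theorem~\ref{timelike}. The main point, proved in Section~\ref{homology}, is a unique continuation property for the homology of the space of lightlike curves, as the observer varies.

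Our second aim is to show that neither hypothesis can be discarded. The word ``locally'' is essential: on $S^n\times\R$ and on $\R^n\times\R$, \emph{every} sequence of natural numbers $N_k$ with $N_0\geq1$ occurs in some globally hyperbolic horizon-free spacetime (Theorem~\ref{flex}). Moreover, for each $n\geq3$ there is a locally horizon-free spacetime with $N_0=+\infty$ in which \eqref{MR} fails (Theorem~\ref{noconj}). The latter construction adapts an idea of A.~Weinstein \cite{We}.

\section{The homology of the space of lightlike curves}\label{homology}

A vector $(y,\tau)\ne0$ is future-pointing and causal if and only if $\tau\geq F(x,t,y)$, where
\[
F(x,t,y)=\frac1\beta\Big(g_0[\delta,y]+\sqrt{g_0[\delta,y]^2+\beta g_0[y,y]}\Big)
\]
is the time-dependent version of the Fermat metric of \cite{CJM}. In this section a \emph{path} is an $H^1$ map $c\colon[0,1]\to\M_0$, and $*$ denotes concatenation. We say that $c$ is \emph{$t$-liftable} if the solution of
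\[
\dot\tau=F(c,\tau,\dot c),\qquad\tau(0)=t,
\]
exists on $[0,1]$. Then $\tau(1)$ is its \emph{arrival time}. Fix a Riemannian metric $h$ on $\M_0$. The theory of scalar Carath\'eodory equations gives the following facts.
\begin{itemize}
\item[(L1)] The $t$-liftable paths form an open set, on which $\tau\in H^1$ depends continuously on $c$. Liftability and arrival time do not depend on the parametrization.
\item[(L2)] If $\dot\sigma\geq F(c,\sigma,\dot c)$ on $[0,1]$ and $\sigma(0)\geq t$, then $c$ is $t$-liftable and $\tau\leq\sigma$.
\item[(L3)] Given $t$ and a compact set, all sufficiently $h$-short paths starting in that set are $t$-liftable, with arrival time at most $t+1$.
\end{itemize}
The continuous choice of signals mentioned in the introduction is this condition:
\begin{itemize}
\item[(C)] Every point of $\M_0$ has a connected open neighbourhood $V$ such that, for each $t$, there is a continuous family of $t$-liftable paths $c_{xy}$ from $x$ to $y$, $(x,y)\in V\times V$, with $c_{xx}$ constant.
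\end{itemize}

Let $\Omega$ be the space of paths starting at $p_0$, and $\Lambda\subset\Omega$ the open set of the $t_0$-liftable ones. Both are contracted by $c\mapsto c(s\,\cdot)$, so that
\begin{equation}\label{acyclic}
H_*(\Omega,\Lambda)=0 .
\end{equation}
A subscript $x$ selects the paths ending at $x$. By (L1), $\Lambda_x$ is homeomorphic to the space of future-pointing lightlike $H^1$ curves from $p$ to $\gamma_x$, vanishing velocity being allowed. We want to deduce from \eqref{acyclic} that $H_*(\Omega_x,\Lambda_x)=0$, although the endpoint map of $\Lambda$ is not known to be a fibration.

Embed $\M_0$ in some $\R^d$, with a tubular neighbourhood $\varrho\colon W\to\M_0$. Consider the paths $c$ in $W$ from $p_0$ to $\M_0$ and, among them, those with $\varrho\circ c\in\Lambda$. This pair deformation retracts onto $(\Omega,\Lambda)$, keeping endpoints fixed. By subtracting from $c$ the segment with the same endpoints, it becomes a pair of open subsets of $\M_0\times X$, with $X=H^1_0([0,1],\R^d)$. For homological purposes we identify $(\Omega,\Lambda)$ with this pair.

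For open sets $Z\subset Y\subset\M_0\times X$ and $\sigma\subset\M_0$, put $Y[\sigma]=\{b\in X:\sigma\times\{b\}\subset Y\}$. Let $\HH_j(Y,Z)$ be the sheaf on $\M_0$ generated by $U\mapsto H_j(Y[U],Z[U])$. A compact subset of the fibre $Y_x$ lies in $Y[U]$ for some neighbourhood $U$ of $x$. Hence the stalk at $x$ is $H_j(Y_x,Z_x)$, and the exact sequence of a pair gives an exact sequence of sheaves.

Let $K$ be a compact polyhedron, $a\in H_j(K)$, and let $\phi_u\colon K\to Y_{x(u)}$ be a continuous family of maps. Then $u\mapsto(\phi_u)_*a$ is continuous in the \'etale space of $\HH_j(Y)$, since $\phi_u$ is linearly homotopic to $\phi_{u_0}$ in $Y_{x(u)}$ for $u$ near $u_0$. In particular, concatenation with short $h$-geodesics shows that $\HH_j(\Omega)$ is locally constant.

The first lemma is a variant of the usual arguments on homology fibrations (cf.~\cite{MS}).

\begin{lemma}\label{spectral}
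If $\HH_j(Y,Z)=0$ for $j<m$ and $\HH_m(Y,Z)$ is constant with stalk $G$, then $H_m(Y,Z)\cong G$.
\end{lemma}
\begin{proof}
Let $\mathcal T_k$ be the iterated barycentric subdivisions of a triangulation of $\M_0$. Put $Y^k=\bigcup_{\sigma\in\mathcal T_k}\sigma\times Y[\sigma]$, and define $Z^k$ likewise. These sets increase with $k$ and eventually contain any compact subset of $Y$, respectively of $Z$. Thus $H_*(Y,Z)=\varinjlim H_*(Y^k,Z^k)$.

Over the interior of $\sigma$, the fibre of $Y^k$ is $Y[\sigma]$. The filtration by the preimages of the skeleta therefore gives a spectral sequence converging to $H_*(Y^k,Z^k)$, with
\[
E^1_{ij}=\bigoplus_{\sigma\in\mathcal T_k,\ \dim\sigma=i}H_j(Y[\sigma],Z[\sigma]).
\]
The differential $d^1$ is the simplicial boundary, and the map from $k$ to $k+1$ is the subdivision operator, both combined with restriction of the coefficients. We pass to the direct limit in $k$.

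A class in $H_j(Y[\sigma],Z[\sigma])$ defines a section of $\HH_j(Y,Z)$ over $\sigma$. If this section is zero then, by compactness, the class restricts to zero on each simplex of a fine subdivision of $\sigma$. Similarly, a section over $\sigma$ comes from a class on each simplex of a fine subdivision. So, in the limit, the rows $j<m$ vanish and the row $j=m$ is $\varinjlim C_*(\mathcal T_k;G)$. Hence $H_m(Y,Z)\cong E^2_{0m}=H_0(\M_0;G)=G$.
\end{proof}

The next lemma is the unique continuation property.

\begin{lemma}\label{unique}
Let $(\M,g)$ be locally horizon-free. Let $c\colon[0,1]\to\M_0$ be continuous, and let $\phi_s\colon K\to\Lambda_{c(s)}$ be a continuous family of maps of a compact polyhedron. Then the kernel of $(\phi_s)_*\colon H_j(K)\to H_j(\Lambda_{c(s)})$ does not depend on $s$. Consequently, the zero set of a section of $\HH_j(\Lambda)$ is open and closed in its domain.
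\end{lemma}
\begin{proof}
It is enough to prove that $(\phi_1)_*a=0$ implies $(\phi_0)_*a=0$. Represent $a$ by a cycle, and let $b$ be a chain in $\Lambda_{c(1)}$ that bounds its image under $\phi_1$. Let $t_1$ bound the arrival times on all the sets $\phi_s(K)$ and on the support of $b$. By (L3), choose $\eps>0$, below the injectivity radius along $c$, such that the $h$-geodesics of length less than $\eps$ starting on $c$ are $t_1$-liftable, with arrival time at most $t_1+1$.

Cover $c$ by a chain of small balls, and apply Definition~\ref{def} in each of them, in reverse order. We get a signal $(d,\sigma)$ from $(c(1),t_1+1)$ to $\gamma_{c(0)}$, parametrized on $[0,1]$ so that
\[
\mathrm{dist}_h(c(s),d(1-s))<\eps\quad\text{for all }s.
\]
Let $e_s$ be the short geodesic from $c(s)$ to $d(1-s)$, and let $d_s(u)=d(1-s+su)$. The paths $\phi_s(k)*e_s$ arrive not later than $t_1+1\leq\sigma(1-s)$. By (L2),
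\[
\psi_s(k)=(\phi_s(k)*e_s)*d_s
\]
is a homotopy of maps $K\to\Lambda_{c(0)}$. As $e_0$ and $d_0$ are constant, $\psi_0$ is homotopic to $\phi_0$. On the other hand, appending $e_1$ and $d$ carries the whole chain $b$ into $\Lambda_{c(0)}$, so $(\psi_1)_*a=0$.

The last statement follows because a section is represented, over a small ball, by a single map $\phi$.
\end{proof}

\begin{proposition}\label{constant}
Let $(\M,g)$ be globally hyperbolic and locally horizon-free, with $\M_0$ simply connected, and let $j\geq0$. The image of $\iota_j\colon\HH_j(\Lambda)\to\HH_j(\Omega)$ is a constant sheaf. Moreover, $\HH_j(\Lambda)$ is constant in each of the following cases:
\begin{itemize}
\item[(a)] $\dim H_j(\Lambda_x)<+\infty$ for some $x$;
\item[(b)] condition {\rm(C)} holds;
\item[(c)] $n=2$.
\end{itemize}
\end{proposition}
\begin{proof}
Locally constant sheaves on $\M_0$ are constant. Let $x,y\in\M_0$. Finitely many classes in $H_j(\Lambda_x)$ can be written as $\phi_*a_i$, for a single map $\phi\colon K\to\Lambda_x$. Let $t$ bound the arrival times on $\phi(K)$, take a $t$-liftable path $c$ from $x$ to $y$, and put $\phi_s=\phi*c(s\,\cdot)$. The classes $(\phi_1)_*a_i\in H_j(\Lambda_y)$ have the same images as the $\phi_*a_i$ in the constant sheaf $\HH_j(\Omega)$. By Lemma~\ref{unique} they also satisfy the same linear relations. Since $x$ and $y$ are arbitrary, both the image of $\iota_j$ and $\dim H_j(\Lambda_x)\in\N\cup\{+\infty\}$ are independent of $x$.

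(a) A basis of any stalk extends to sections over a ball. They are linearly independent at each point by Lemma~\ref{unique}. Thus they form a basis at each point.

(b) For $x\in V$, the class $\phi_*a$ extends to the section $y\mapsto(\phi*c_{xy})_*a$ over $V$. By Lemma~\ref{unique} the extension is unique. Hence the sheaf is constant on $V$.

(c) As in (b), it suffices to extend $\phi_*a\in H_j(\Lambda_x)$ to a global section. The argument is modelled on the classical study of the cut locus of a simply connected surface \cite{My}. Call \emph{segment} the projection of a light ray, possibly reduced to a point, that starts at $(x,t)$ and lies in $\partial J^+(x,t)$. Every observer meets $I^+(x,t)$. By global hyperbolicity, every point of $\M_0$ is then the end of a segment, and the segments ending in a compact set form a $C^1$-compact family. By achronality, segments are simple arcs, and a segment ending at an interior point of another one is an initial part of it.

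Call two segments $c,c'$ with the same endpoint \emph{discordant} if $(\phi*c)_*a\neq(\phi*c')_*a$. By Lemma~\ref{unique}, this condition is open and closed among the pairs with a common endpoint. Suppose that a discordant pair exists. It bounds a closed disc, since $\M_0$ is a plane or a sphere. Among the discordant pairs contained in this disc choose one, $c_0,c_1$, enclosing the least angle at $x$. Let $y$ be its endpoint and $D$ the subdisc it bounds.

No third segment in $D$ ends at $y$, for it would be discordant with $c_0$ or with $c_1$. Take an arc in $D\setminus\{y\}$, close to $y$, that joins $c_0$ to $c_1$. The segments ending on this arc lie in $D$, so by compactness each is close to $c_0$ or to $c_1$. As the arc is connected, one of its points is the end of a segment of each kind. These two segments are discordant and enclose a smaller angle, a contradiction.

Therefore $(\phi*c)_*a$ depends only on the endpoint of the segment $c$. By compactness of the segments it depends continuously on it, and gives the required section.
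\end{proof}

\begin{theorem}\label{comparison}
Under the assumptions of Proposition~\ref{constant}, suppose that one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds for each $j<m$. Then $H_j(\Omega_x,\Lambda_x)=0$ for all $j\leq m$ and all $x\in\M_0$.
\end{theorem}
\begin{proof}
For $j\leq m$, the outer terms of the exact sequence
\[
0\to\operatorname{coker}\iota_j\to\HH_j(\Omega,\Lambda)\to\ker\iota_{j-1}\to0
\]
are constant sheaves. A constant sheaf has no first cohomology on a ball, so the middle term is locally constant, and hence constant. By induction on $j$, Lemma~\ref{spectral} and \eqref{acyclic} show that it vanishes.
\end{proof}

\section{Morse theory of lightlike geodesics}

We use the following case of \cite[Theorem 1.5]{GMP2}; see also \cite{GMP1}.

\begin{theorem}[Giannoni, Masiello, Piccione]\label{GMP}
Let $(\M,g)$ be globally hyperbolic, of the form \eqref{metric}. Let $p$ and $\gamma$ be non-conjugate and $\Lambda_{q_0}\neq\emptyset$. Then
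\[
\sum_kN_kr^k=P(r,\Lambda_{q_0})+(1+r)Q(r)
\]
for a formal series $Q$ with coefficients in $\N\cup\{+\infty\}$.
\end{theorem}

The hypotheses in \cite{GMP2} are that $\M$ is strongly causal, that $\gamma$ is injective, misses $p$ and is not contained in its future, and that the lightlike curves from $p$ to $\gamma$ with bounded arrival time stay in a compact set. All of them hold here. We can now prove the main result.

\begin{theorem}\label{main}
Let $(\M,g)$ be a globally hyperbolic, locally horizon-free spacetime of the form \eqref{metric}, and let $p$ and $\gamma$ be non-conjugate. Then the Morse relations \eqref{MR} hold in each of the following cases:
\begin{itemize}
\item[(a)] for some homotopy class of paths from $p_0$ to $q_0$, only finitely many light rays of each index project into that class;
\item[(b)] condition {\rm(C)} holds;
\item[(c)] $n=2$.
\end{itemize}
Without any of these assumptions, if $m\geq0$ and $N_k<+\infty$ for all $k<m$, then
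\begin{equation}\label{ineq}
\sum_{k=0}^m(-1)^{m-k}N_k\geq\sum_{k=0}^m(-1)^{m-k}B_k .
\end{equation}
\end{theorem}
\begin{proof}
Global hyperbolicity, the local absence of horizons and (C) pass to the universal covering. Fix a lift of $p$. Then $(\Omega_{q_0},\Lambda_{q_0})$ is the disjoint union of the corresponding pairs $(\tilde\Omega_{q},\tilde\Lambda_{q})$ of the covering. Here $q$ runs over the lifts of $q_0$, that is, over the homotopy classes. Each $\tilde\Lambda_q$ is non-empty.

In case (a), Theorem~\ref{GMP} on the covering shows that one $\tilde\Lambda_q$ has finite Betti numbers. So, in all three cases, Theorem~\ref{comparison} applies for every $m$ and gives $H_*(\Omega_{q_0},\Lambda_{q_0})=0$. Now \eqref{MR} follows from Theorem~\ref{GMP}.

For the last statement, write $N_k=b_k+Q_k+Q_{k-1}$, where $b_k=\dim H_k(\Lambda_{q_0})$. Then $b_k$ is finite for $k<m$. By Theorem~\ref{comparison}, $b_k=B_k$ for $k<m$ and $b_m\geq B_m$. Taking the alternating sum, we get \eqref{ineq}.
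\end{proof}

\begin{corollary}\label{odd}
In a globally hyperbolic, locally horizon-free spacetime, let $p$ and $\gamma$ be non-conjugate. The number of light rays from $p$ to $\gamma$ is odd or infinite. It is infinite if $\M_0$ is not contractible.
\end{corollary}
\begin{proof}
If the number is finite, \eqref{MR} holds and $\sum_kB_k<+\infty$ over every field. In particular $\pi_1(\M_0)$ is finite. By a theorem of Serre \cite{Se}, the loop space of a simply connected manifold which is not acyclic over a field has homology in infinitely many degrees. So the universal covering is acyclic over every field, and hence contractible. A finite group acting freely on a contractible manifold is trivial. Thus $\M_0$ is contractible, and \eqref{MR} at $r=1$ reads $\sum_kN_k=1+2Q(1)$.
\end{proof}

\begin{remark}
In the conformally standard stationary case $F$ does not depend on $t$, and under the growth condition $F\leq f(t)|y|_h$ over compact sets. In both cases all paths are liftable, so the hypotheses of Theorem~\ref{main}(b) hold.

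For an example where they are not all liftable, let $\M_0$ be $SU(2)$ or the Heisenberg group. Take a left-invariant frame $X_1,X_2,X_3=[X_1,X_2]$, with dual frame $\omega_i$, and the globally hyperbolic metric
\[
g=\sum_{i=1}^3a_i(t)^2\omega_i^2-\de t^2,\qquad\int^{+\infty}\frac{\de t}{a_1}=\int^{+\infty}\frac{\de t}{a_2}=+\infty ,
\]
with $a_3>0$ arbitrary. Concatenations of integral curves of $\pm X_1,\pm X_2$ are $t$-liftable for all $t$. Let $\kappa(w)$ be the commutator of $e^{\sqrt{|w|}X_1}$ and $e^{\operatorname{sgn}(w)\sqrt{|w|}X_2}$. As in the proof of Chow's theorem, $(u,v,w)\mapsto e^{uX_1}e^{vX_2}\kappa(w)$ is a local $C^1$ diffeomorphism at $0$. Hence $g$ is locally horizon-free and satisfies (C), and \eqref{MR} holds. The growth condition fails for this splitting as soon as $\int^{+\infty}\de t/\max_ia_i<+\infty$.
\end{remark}

\section{Morse theory of timelike geodesics}

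As in \cite[\S4]{CJM}, we regard timelike geodesics as light rays in one more dimension. Here $q_0=p_0$ is allowed.

\begin{theorem}\label{timelike}
Let $(\M,g)$ be globally hyperbolic and locally horizon-free, and suppose that $\int^{+\infty}\sqrt{\beta(x,t)}\,\de t=+\infty$ for each $x$. Fix $\bar s>0$, and consider the future-pointing timelike geodesics from $p$ to $\gamma$ parametrized by proper time on $[0,\bar s]$. Assume that none has conjugate endpoints, and let $N_k$ count those of index $k$. Then \eqref{MR} holds if some homotopy class contains finitely many of them of each index, or if {\rm(C)} holds. The last statement of Theorem~\ref{main} and Corollary~\ref{odd} hold for these geodesics with no further assumption.
\end{theorem}
\begin{proof}
The product $(\M\times\R,g+\de u^2)$ is globally hyperbolic, and of the form \eqref{metric} over $\M_0\times\R$. A path along which only $u$ varies is lifted by $\sqrt\beta\,\dot\tau=|\dot u|$, so it is $t$-liftable for all $t$. Moving first in $\M_0$ and then in $u$, we see that the product is locally horizon-free, and that it satisfies (C) if $\M$ does.

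Along a light ray from $(p,0)$ to the observer over $(q_0,\bar s)$, the function $u$ is an affine parameter. Projection to $\M$ is therefore a bijection from these rays onto the geodesics in the statement. The $u$-component of a Jacobi field is affine, so conjugate points correspond, with their multiplicities. Finally, the path spaces of $\M_0\times\R$ and $\M_0$ are homotopy equivalent. We conclude by Theorem~\ref{main} and Corollary~\ref{odd}.
\end{proof}

\section{Horizon-free spacetimes with prescribed light rays}\label{prescribed}

We now show that nothing is left of \eqref{MR} if the spacetime is only horizon-free.

\begin{theorem}\label{flex}
Let $\M_0$ be $S^n$ or $\R^n$, $n\geq2$, and let $(N_k)_{k\geq0}$ be any sequence of natural numbers with $N_0\geq1$. There are a globally hyperbolic horizon-free metric \eqref{metric}, an event $p$ and an observer $\gamma$, non-conjugate, that are joined by exactly $N_k$ light rays of index $k$, for every $k$. If $\M_0=S^n$, one can also require that $I^+(\sigma)=I^-(\sigma)=\M$ for every inextendible causal curve $\sigma$.
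\end{theorem}

The last property is the \emph{no observer horizons} condition (see \cite{GZ}). The restriction $N_0\geq1$ is necessary by Theorem~\ref{GMP}. Before the proof we set up some tools, which will also serve in Section~\ref{finiteness}.

A \emph{medium} is a Hamiltonian $H(t,x,\xi)=\sqrt{A[\xi,\xi]}+\xi(W)$ on $T^*\M_0\setminus0$, where the cometric $A$ and the vector field $W$ depend on $t$ and satisfy $A>W\otimes W$. It defines the metric
\[
g[(y,\tau),(y,\tau)]=A^{-1}[y-\tau W,y-\tau W]-\tau^2,
\]
which is of the form \eqref{metric}. A curve $(x(t),t)$ is timelike if and only if $\xi(\dot x)<H$ for all $\xi\neq0$. The light rays, parametrized by $t$, are given by the Hamiltonian trajectories. Either $\M_0$ will be compact, or $\M_0=\R^n$ and $H/|\xi|$ will be bounded on bounded time intervals. So $g$ is globally hyperbolic.

For $t>t_0$, the rays from $p$ give an embedding of $S^{n-1}$ into the cosphere bundle. We call its points, and the covectors representing them, the \emph{conormals}. Let $x_t\colon S^{n-1}\to\M_0$ be its projection. The image of $x_t$ is the \emph{front}; the conormals point ahead of it. The multiplicity of $t$ as a conjugate instant along the ray $\theta$ is $\dim\ker\de x_t(\theta)$. A point of the front is \emph{regular of index $k$} if it has a single preimage $\theta$, $\de x_t(\theta)$ is injective, and the ray has index $k$ up to time $t$.

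We construct media on successive time intervals. Let $a(t,x)\geq0$ be smooth and compactly supported, and let $V$ be a possibly time-dependent vector field. A \emph{move} is the evolution of the conormals under one of these degenerate Hamiltonians:
\begin{itemize}
\item[(M1)] $a|\xi|$, where $\operatorname{supp}a$ misses the front;
\item[(M2)] $a\max\{\xi(V),0\}$, where $\xi(V)\neq0$ for the conormals over $\operatorname{supp}a$;
\item[(M3)] $a|\eta|^2/(2\zeta)$, where $\xi=\eta\,\de y+\zeta\,\de z$ in a chart $(y,z)\in\R^{n-1}\times\R$, and $\zeta>0$ for the conormals over $\operatorname{supp}a$.
\end{itemize}
Under (M2), the sheets with $\xi(V)>0$ follow the flow of $aV$ and the others stay at rest.

Moves are limits of media. Indeed, as $\eps\to0$, the media
\[
\tfrac12\Big(\sqrt{\eps^2|\xi|^2+\xi(V)^2}+\xi(V)\Big),\qquad
\eps^{-1}\Big(\sqrt{(1+\eps^2)\zeta^2+\eps|\eta|^2}-\zeta\Big)
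\]
converge smoothly to $\max\{\xi(V),0\}$ on $\{\xi(V)\neq0\}$ and to $|\eta|^2/(2\zeta)$ on $\{\zeta>0\}$. We extend them, or $|\xi|$, from a neighbourhood of $\operatorname{supp}a$ to $\M_0$, and multiply by $a+\eps'$, with $\eps'>0$ small in terms of $\eps$. The resulting evolution of the conormals is as $C^\infty$-close to the move as we wish. In these media the velocities of norm at most $a$, for (M1), and the velocities $\lambda aV$ with $0\leq\lambda\leq1$, for (M2), are timelike. Staying at rest is always timelike.

To \emph{perform} a move will mean to use such a medium. Consecutive media are joined smoothly by a convex interpolation of $(A,W)$, during a time so short that the conormals change arbitrarily little in $C^\infty$. At each step we only require properties that are stable under these errors, and the next step starts from the front actually obtained.

A piecewise smooth path $c$ is \emph{admissible} if $\xi(\dot c)<0$ for every conormal $\xi$ based on it. Thus it crosses sheets only from ahead to behind. A signal can follow an admissible path while the front stays at rest: on each smooth piece use (M2), with $V(t,c(t))=\dot c(t)$ and with a narrow cut-off $a$ equal to $1$ near $c(t)$. If $c$ meets the front once, at a regular point of index $k$, then the resulting timelike curve meets exactly one ray from $p$. This ray has index $k$ and non-conjugate endpoints.

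\begin{lemma}\label{mixing}
Let $K$ be compact and let $o$ be a point off the front. Suppose that admissible paths lead from each point of $K$ to $o$, and from $o$ to each point of $K$. Then the same is true for any front whose conormals lie in a small neighbourhood of the given ones. Moreover, there are finitely many moves, leaving the front at rest, during which each point of $K$ can send a timelike signal to each point of $K$.
\end{lemma}
\begin{proof}
Let $O$ be a ball around $o$ whose closure misses the front. For a path from $x$ to $o$, the flow of $aV$ just described carries a neighbourhood of $x$ into $O$ along admissible paths. For a path from $o$ to $x$, it carries a subset of $O$ onto a neighbourhood of $x$. Finitely many flows of each kind serve all of $K$. They involve the inequalities $\xi(V)<0$ over finitely many compact sets, which proves the first claim. For the second, perform in turn the moves of the first kind, then (M1) with $a$ large on $O$, then the moves of the second kind. A signal rests during the moves that it does not need.
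\end{proof}

We say that a point $q$ off the front is \emph{behind index $k$} if its component in the complement of the front contains the rear side of the front near some regular point of index $k$.

\begin{lemma}\label{swallow}
Let $q$ be behind index $k$, and let $\mathcal U$ be a neighbourhood of the set of conormals. There are moves, during which the front misses $q$, after which the conormals lie in $\mathcal U$ and:
\begin{itemize}
\item[(i)] $q$ is behind index $k+1$;
\item[(ii)] an admissible path from $q$ meets the front exactly once, at a regular point of index $k$, and ends at a point behind index $k$.
\end{itemize}
\end{lemma}
\begin{proof}
We create a small swallowtail. Take a chart at the regular point in which the front is $z=0$, with conormal $\de z$. It suffices to construct compactly supported moves in $\R^{n-1}\times\R$ that keep $\zeta>0$, taking for $q$ a point far below $z=0$. Indeed, we can transplant them by $(y,z)\mapsto(\lambda y,\lambda^2z)$. As $\lambda\to0$, their support shrinks to a point and the new conormals tend to $\de z$.

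Let $\varphi\geq0$ be an even, compactly supported function with $\varphi''>1$ on $(-1,1)$ and $\varphi''<1$ outside $[-1,1]$. For $w=(w_1,w')\in\R^{n-1}$ put $\psi(w)=\varphi(w_1)\chi(|w'|/R)$, where $\chi\geq0$ is a cut-off equal to $1$ on $[0,1]$. By (M2) with $V=\partial_z$, lift the front to the graph of $\psi$. Then apply (M3) for $0\leq\tau\leq1$, with $a=1$ on a large box. The rays are
\[
y=w-\tau\nabla\psi(w),\qquad z=\psi(w)-\tfrac\tau2|\nabla\psi(w)|^2 .
\]

Consider the final front in the plane $y'=0$. The gradient $\nabla_{w'}\psi$ is $O(1/R)$ and vanishes for $|w'|\leq R$. So, for large $R$, only rays with $w'=0$ end in this plane. Over $y_1$ they correspond to the solutions of $w_1-\varphi'(w_1)=y_1$. Their heights $z$ are the critical values of
\[
w_1\mapsto\varphi(w_1)-\tfrac12(y_1-w_1)^2 .
\]
For $y_1>0$ this function has exactly one positive critical point. As $\varphi$ is even, its value $z_+(y_1)$ is strictly larger than all other critical values. For a small $\bar y_1>0$ there are exactly two more critical points: a local maximum with $w_1<-1$ and value $z_-$, and a local minimum with $|w_1|<1$ and value $z_0<z_-$.

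Along these three rays, $\det(\partial y/\partial w)=1-\tau\varphi''(w_1)$. It has one simple zero in $(0,1)$ for the local minimum, and no zero in $[0,1]$ for the maxima. This persists for the approximating media. Since $\zeta>0$, the kernels of $\de x_t$ and $\partial y/\partial w$ agree. Hence the three points are regular, of index $k$ at the heights $z_\pm$ and of index $k+1$ at the height $z_0$.

Going up from far below along $y_1=\bar y_1$, we first meet the front at the height $z_0$. This gives (i). For (ii), start at a large $y_1$, run just below the graph of $z_+$ until $y_1=\bar y_1$, and then descend to a height slightly less than $z_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
We construct a medium and a timelike curve $\gamma(t)=(q(t),t)$. At the end we relabel the points so that $\gamma$ becomes an observer.

\emph{The sphere.} Write $S^n=\R^n\cup\{\infty\}$ and take $p=(\infty,0)$. For $\theta=(\theta_1,\theta')\in S^{n-1}$, let
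\[
X_\tau(\theta)=\big((1+2|\theta'|^2)\theta_1,\,-(1+2\theta_1^2)\theta'\big)+\tau\theta .
\]
This is the gradient of the $1$-homogeneous extension of $\theta_1^2-|\theta'|^2+\tau$. So it is a front with conormal $\theta$, moving under the Euclidean medium. For large $R$, $X_{-R}$ is a star-shaped embedded sphere with inward conormal.

For $t\leq\pi/2$ we use the round metric, transported by a diffeomorphism fixing $\infty$ so that the front at time $\pi/2$ is $X_{-R}$. Then, for a time $R$, we use a Riemannian metric that is Euclidean on a ball containing all the $X_\tau$, $-R\leq\tau\leq0$. Let $q\neq\infty$ rest outside this ball. So far $\gamma$ has met exactly one ray, of index $0$.

The front is now $X_0$, an astroid of revolution. If $u=|\theta'|/|\theta_1|$, the ratio of the norms of the two components of $X_0(\theta)$ is $u(3+u^2)/(1+3u^2)$. Its derivative is $3(1-u^2)^2/(1+3u^2)^2$, so it is strictly increasing. Hence each half-line from the origin contains $X_0(\theta)$ for exactly one $\theta$. The complement of the front has two components, and $q$ is in the outer one.

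At $X_0(e_1)=e_1$ the conormal points outwards, and $\de X_\tau(e_1)=(\tau-3)I$. So this point is regular of index $0$. At $X_0(e_2)=-e_2$ the conormal points inwards, and $\de X_\tau(e_2)$ has the eigenvalue $\tau+3$ once and $\tau-1$ with multiplicity $n-2$. So this point is regular of index $1$, and $q$ is behind index $1$.

Admissible paths enter the inner component at $e_1$ and leave it at $-e_2$. Each point of the front has a single conormal, so it can be reached from the complement, and left, along short admissible segments. Thus
\begin{itemize}
\item[(S)] the hypothesis of Lemma~\ref{mixing} holds with $K=S^n$.
\end{itemize}
If $N_0\geq2$, we move $q$ into the inner component through $e_1$. Then $\gamma$ meets a second ray of index $0$, and $q$ is behind index $0$.

List the indices of the rays still required in non-decreasing order. For each entry $k$, apply Lemma~\ref{swallow}(i) until $q$ is behind index $k$. Then apply the lemma once more, and move $q$ along the path in (ii). This adds exactly one ray, of index $k$. By the first part of Lemma~\ref{mixing}, we can choose $\mathcal U$ each time so that (S) persists.

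After each entry we perform the moves of Lemma~\ref{mixing}, with $q$ at rest. If the list is finite, we go on repeating them forever. Each stage is made to last at least one unit of time. Then, for each $t$, there is $t'>t$ such that all of $\M_0\times\{t\}$ chronologically precedes all of $\M_0\times\{t'\}$. The analogous property towards the past holds since the metric is static there. An inextendible causal curve meets all the slices, so its past and its future are $\M$.

\emph{Euclidean space.} Start with Minkowski spacetime up to time $2$, with $p=(0,0)$ and $|q|=1$. Then $\gamma$ has met one ray, and $q$ is behind index $0$. We proceed as before, replacing (S) by
\begin{itemize}
\item[(E)] $\xi(x)>0$ for each conormal $\xi$ at $x$, and an admissible path leads from $0$ to $q$.
\end{itemize}
This property is also stable under small changes of the set of conormals, and it persists when $q$ moves along an admissible path.

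Before each use of Lemma~\ref{mixing} we insert one more move. Let $K$ be a given compact set. Use (M2) with $V=-x$, where $a$ vanishes at $q$ and is positive elsewhere on a ball centred at $0$ containing $K$. The front stays at rest, and the orbits of $aV$ starting in $K$ are admissible and tend to $0$ or to $q$. The set of points that can be reached from $0$ by admissible paths is open and contains $0$ and $q$. So, after a finite time, it contains the image $K'$ of $K$. Radial paths towards $0$ are admissible, and hence Lemma~\ref{mixing} applies to $K'$ with $o=0$.

\emph{The observers.} Let $Y$ be the time-dependent vector field equal to $aV$ during the moves that transport $q$ or $K$, and to zero otherwise. We parametrize these moves so that $aV$ vanishes near the ends of their time intervals. Then $Y$ is smooth, $\partial_t+Y$ is timelike and $\gamma$ is one of its flow lines. Relabelling by its flow, we get a metric \eqref{metric} whose observers are the flow lines. In the Euclidean case, at the $i$-th stage we take for $K$ the current positions of the observers with labels $|x|\leq i$. All of them then exchange signals during that stage. So the spacetime is horizon-free.
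\end{proof}

\section{The finiteness assumption cannot be removed}\label{finiteness}

\begin{theorem}\label{noconj}
Let $\M_0$ be a closed manifold of dimension $n\geq3$. There are a globally hyperbolic, locally horizon-free metric \eqref{metric} and an event $p$ such that no light ray from $p$ has a conjugate point.
\end{theorem}

For $\M_0=S^n$ we get $N_{n-1}=0<1=B_{n-1}$, so \eqref{MR} fails for every observer that misses $p$. By Theorem~\ref{main}, $N_0=+\infty$ in this example.

Weinstein \cite{We} used a thin tube around a nearly dense curve to construct metrics whose cut locus misses the conjugate locus. We apply the same idea to an immersed front.

\begin{lemma}\label{weinstein}
Suppose that $x_t$ is an immersion at the current time. Let $U$ be an open coordinate ball and $K\subset U$ a closed ball. The medium can be continued, keeping $x_t$ an immersion, until each point of $K$ has sent a signal within $U$ to each point of $K$.
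\end{lemma}
\begin{proof}
\emph{Step 1: normal crossings.} Use the medium $b(t,x)|\xi|$ for a short time, with $b$ close to $1$. Finitely many distinct rays that end at the same event are disjoint shortly before. A variation of $b$ localized near one of them displaces its sheet in the normal direction and does not affect the others. By the transversality theorem, the front has normal crossings for generic $b$.

\emph{Step 2: collecting the signals.} The conormals at each point are now linearly independent. So each point of $K$ is joined in $U$, by a short admissible path, to a point off the front. As in the proof of Lemma~\ref{mixing}, we can bring the signals from all of $K$ to finitely many points of $U$, with the front at rest.

We carry these points, one at a time, to a common point. For this we use embedded arcs in $U$ transverse to the current front, and (M2) with a time-independent $V$ extending the velocity of the arc. The flow of $aV$ preserves the signs of $\xi(V)$, and the front remains immersed. After repeating Step~1, we take the signals off the front and spread them by (M1) over a small ball $O\subset U$ that misses it. It remains to reach all of $K$ from $O$.

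\emph{Step 3: horns.} Let $\Sigma$ be the front. Its $n$-fold points are called \emph{vertices}, and the components of $U\setminus\Sigma$ that meet $K$ are called \emph{chambers}. Both are finite in number. Let $J$ be an integer, fixed below in terms of $n$ and the number of vertices only.

For each chamber choose $J$ arcs in $U$ from $O$ to that chamber. We take all of them embedded, disjoint and transverse to $\Sigma$ at simple points. Thicken them to disjoint tubes with coordinates $(s,w)\in[-1,2]\times\{|w|\leq2\}$. In each tube we require that $\Sigma$ is a union of discs $s=s_i\in(0,1)$, that $\{s\leq0\}\subset O$, and that $\{s\geq1\}$ lies in the chosen chamber. Fix a Riemannian metric $h$ that is Euclidean in the tubes. Near each vertex we take it Euclidean in coordinates where $\Sigma$ is the union of the coordinate hyperplanes.

Put $\rho(s)=e^{-1/(1-s)}$ for $s<1$ and $\rho(s)=0$ for $s\geq1$. For each tube choose a non-increasing $f\colon[0,\infty)\to[0,1]$, smooth away from $0$, with the following properties: $f(0)=1$ and $f$ inverts $\rho$ near $0$; $f$ equals each $s_i$ on some interval; $f=0$ on $[1,\infty)$. The \emph{horn} of the tube is $\{|w|\leq1,\ 0\leq s\leq f(|w|)\}$. Let $\Sigma'$ be the union of $\Sigma$ and the horns. Removing the horns does not disconnect a chamber: since $n\geq3$, a path can be made to miss the axes, and can then be pushed out radially.

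\emph{Step 4: nearly dense curves.} Let $r(x)$ be the distance from $x$ to the vertices. We claim that there are a compact set $K_0\subset U\setminus\Sigma'$ and constants $C$, $c_n$, the latter depending only on $n$, with this property. Each $x\in K\setminus\Sigma'$ lies on an arc in $U\setminus\Sigma'$ with both ends in $K_0$ and curvature at most $\max\{C,c_n/r(x)\}$. By compactness it suffices to check this for $x$ near a given $\bar x\in K$.
\begin{itemize}
\item If $\bar x$ is neither a vertex nor on a horn, take coordinates in which $\Sigma=\{x_1\cdots x_j=0\}$, with $0\le j<n$. After reflections, $x_1,\dots,x_j>0$. Use $x+u^2(e_1+\dots+e_j)+ue_n$, for $|u|\leq u_0$.
\item If $\bar x$ is on a horn, write $x=(s,w)$ and take a unit vector $e\perp w$ in $\R^{n-1}$. The segment $(s,w+ue)$, $|u|\leq3/2$, misses $\Sigma'$. Bend its parts $|u|>1$ by a fixed small amount away from the nearest disc.
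\item If $\bar x$ is a vertex, we may assume that $x_1\geq x_i>0$ for all $i$. Use
\[
x+ue_1+u^2x_1^{-1}(e_1+\dots+e_n),\qquad u^2\leq u_0x_1 .
\]
This arc stays in the open orthant. It is part of a fixed parabola scaled by $x_1\geq r(x)/\sqrt n$.
\end{itemize}
This proves the claim.

For small $\eps>0$, take a maximal $\eps$-separated subset of $K\setminus\Sigma'$. Call its points with $r(x)<100c_n\eps$ \emph{exceptional}. Their number is bounded in terms of $n$ and the number of vertices, and we fix $J$ larger than this bound. After enlarging $K_0$, each exceptional point is joined to $K_0$ by a straight segment in its orthant, and the points $(2,0)$ of the tubes lie in $K_0$.

By compactness, two unit vectors based in $K_0$, in the same component of $U\setminus\Sigma'$, are joined in that component by a curve whose curvature is bounded independently of $\eps$. So we can prolong the axes of the tubes beyond $s=2$, inside $U\setminus\Sigma'$, as follows. In each chamber, one axis visits all the non-exceptional points, and each exceptional point is the end of another axis. After smoothing and a small perturbation, the prolonged axes are embedded and disjoint, because $n\geq3$. Their curvature is at most $1/(50\eps)$, and together with the horns they are $2\eps$-dense in $K$.

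\emph{Step 5: spreading the signals.} Extend $(s,w)$ as Fermi coordinates along each prolonged axis, which ends at some $s=\ell>2$. Near its tip the horn is bounded by $|w|=\rho(s)$. Replace this hypersurface by
\[
|w|=\rho(s)+\lambda\chi(s)\sqrt{\ell-s},\qquad s\leq\ell,
\]
where $\chi$ rises from $0$ to $1$ on a compact interval just below $s=1$. For $\lambda>0$ small, chosen after the axes, we obtain disjoint embedded solids $\{|w|\leq1,\ 0\leq s\leq f_\lambda(w)\}$ in $U$, with $f_\lambda$ smooth. They meet $\Sigma$ only in the discs $s=s_i$.

Call \emph{concavity} of a cooriented hypersurface its largest principal curvature, with the sign for which positive curvatures focus the forward normal geodesics. Coorient the graph of $f_\lambda$ out of the solid. For $s\leq2$ it is a Euclidean hypersurface of revolution. Only its meridians can be concave, and for small $\lambda$ their curvature is bounded independently of $\eps$. For $s\geq2$ it is a convex paraboloid in Fermi coordinates. On an axis of curvature $\kappa$, the metric is Euclidean and the Christoffel symbols satisfy $|\Gamma(v,v)|\leq2\kappa|v|^2$. Hence, for small $\eps$ and then small $\lambda$, the whole graph has concavity at most $1/(20\eps)$.

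Put $s_0=0$. For $i=0$, and for each disc with conormal $+\de s$, consider the graphs
\[
s=s_i+\tau\max\{f_\lambda(w)-s_i,0\},\qquad0\leq\tau\leq\tau_1<1 .
\]
They are smooth, by the choice of $f$, and mutually disjoint for each $\tau$. So their motion is the flow of $a\partial_s$ for some time-dependent $a\geq0$ supported near the solids. Perform (M2) with this $a$ and $V=\partial_s$. The sheets with conormal $+\de s$ follow their graphs and the others stay at rest, so the front remains immersed.

If $\tau_1$ is close to $1$ and $\eps$ is small, the new front has concavity at most $1/(10\eps)$. The signals in $O$ can follow the graph with $i=0$ and stop at any moment. Thus they reach a set which is $3\eps$-dense in $K$. Finally, use the medium $|\xi|_h$ for a time $4\eps$. The signals reach all of $K$ without leaving $U$. Since $h$ does not depend on $\eps$, Riccati comparison shows that no focal point appears in this time, if $\eps$ is small.
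\end{proof}

\begin{proof}[Proof of Theorem~\ref{noconj}]
Use a static Riemannian medium until shortly after $t_0$, so that the front is a small embedded sphere. Take a countable basis of coordinate balls $U$, and exhaust each by a sequence of closed balls $K$. Apply Lemma~\ref{weinstein} successively to the pairs $(U,K)$, each of them infinitely often. We rescale time so that each stage lasts at least one unit. Every $U$ in the basis is then horizon-free, and $x_t$ is an immersion for all $t>t_0$.
\end{proof}

\end{document}
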